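# Small counterexamples to the weak fat minor conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct graphs with no $3$-fat $K_6$, $K_{4,4}$ or $(7\times7)$-grid minor whose quasi-isometric images contain arbitrarily large complete graphs as $2$-fat minors. Consequently, the fat minor conjecture fails, even in its weak form, for every graph that is not linklessly embeddable or has tree-width at least $7$. We also show that the original conjecture fails for the cube, and for every non-planar $4$-connected graph that is not the square of an odd cycle.

The proofs rest on a recursive construction that twists many strands at once, and on a local operation that removes the twists from a fat model.

**Keywords:** coarse graph theory, quasi-isometry, fat minor, linkless embedding, tree-width.

**MSC 2020 Classification:** 05C83, 05C10, 05C40, 51F30.

## 1 Introduction

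Coarse graph theory asks which theorems about graphs survive when disjointness is replaced by large distance. In this setting minors are replaced by *fat minors*, and graphs are compared by *quasi-isometries*; both notions are defined in Section 2. Georgakopoulos and Papasoglu proposed the following link between them.

**Conjecture 1.1** ([9]). *Given a finite graph $J$ and $K\in\mathbb N$, there are $M,A\in\mathbb N$ such that all graphs without a $K$-fat $J$ minor are $(M,A)$-quasi-isometric to $J$-minor-free graphs.*

Davies, Hickingbotham, Illingworth and McCarty disproved this, and suggested a weaker statement.

**Conjecture 1.2** ([7]). *Given a finite graph $J$ and $K\in\mathbb N$, there are $t,M,A\in\mathbb N$ such that all graphs without a $K$-fat $J$ minor are $(M,A)$-quasi-isometric to $K_t$-minor-free graphs.*

Following [4], call $J$ *compressible* if it satisfies Conjecture 1.1 for every $K$, and *incompressible* otherwise. Among the compressible graphs are cycles and stars [9], $K_4$ [5], $K_{2,t}$ [3], and disjoint unions of cycles [1].

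Albrechtsen, Distel and Georgakopoulos [4] showed that $K_{2,2,2}$, $K_t$ for $t\ge6$, and $K_{s,t}$ for $s,t\ge4$ are incompressible. Their main theorems provide graphs with no $3$-fat $K_{2,2,2}$ or $K_{4,4}$ minor whose quasi-isometric images contain $K_7$ and $K_{4,t}$ as $2$-fat minors. These examples are quasi-isometric to graphs of bounded tree-width, so they do not contradict Conjecture 1.2. That conjecture was refuted by Albrechtsen and Davies [2], with the $(154\times154)$-grid as $J$.

Our main result shows that six vertices suffice.

**Theorem 1.3.** *For all $t,M,A\in\mathbb N$ there is a finite graph $G$ such that*

1. *every $3$-fat minor of $G$ is linklessly embeddable and has tree-width at most $6$, and*
2. *every graph that is $(M,A)$-quasi-isometric to $G$ has a $2$-fat $K_t$ minor.*

*In particular, none of $K_6$, $K_{4,4}-e$, $K_{3,3,1}$, the Petersen graph and the $(7\times7)$-grid is a $3$-fat minor of $G$.*

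Thus, when $K_6$ or $K_{4,4}$ is excluded, the graphs $K_7$ and $K_{4,t}$ in the conclusions of [4] can be replaced by any finite graph. Theorem 1.3 also reduces the side of the grid in [2] from $154$ to $7$.

**Corollary 1.4.** *Both conjectures fail for every finite graph that is not linklessly embeddable or has tree-width at least $7$.*

The graph $K_6$ also occurs in a related result of Bonnet and Hickingbotham [6], which concerns region intersection graphs rather than quasi-isometries.

Theorem 1.3 does not exclude $K_{2,2,2}$. Our second result does, and it excludes the cube $Q_3$ as well.

**Theorem 1.5.** *For all $t,M,A\in\mathbb N$ there is a finite graph $G$ containing neither $K_{2,2,2}$ nor $Q_3$ as a $3$-fat minor, such that every graph $(M,A)$-quasi-isometric to $G$ contains both $K_7$ and $K_{4,t}$ as $2$-fat minors.*

Since $Q_3$ is $K_{4,4}$ minus a perfect matching, this implies both [4, Theorem 1.1] and [4, Theorem 1.2], and shows that $Q_3$ is incompressible. It appears to be the first known incompressible graph of tree-width $3$. The graphs in Theorem 1.5, and the minors in their images, come from [4]; the new part is the exclusion of the cube.

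Call a graph *outer-projective-planar* if adding a vertex adjacent to all its vertices gives a graph that embeds in the projective plane. This property is inherited by minors.

**Theorem 1.6.** *Every non-planar, internally $4$-connected graph that is not outer-projective-planar is incompressible. In particular, every non-planar $4$-connected graph other than the square of an odd cycle is incompressible.*

The smallest square of an odd cycle is $K_5$, whose status we do not settle.

The counterexamples in [2, 4, 7] derive from the *NSS graphs*, with which Nguyen, Scott and Seymour [12] disproved the coarse Menger conjecture, or from their extension in [13]. An NSS graph consists of two smaller ones, joined along two strands that change places. We keep this recursion, but allow any number of strands and reverse their order. As in [13], the number of strands grows during the construction, but here this needs no vertices of large degree. This has two further consequences.

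**Proposition 1.7.**

1. *Theorem 1.3 holds with $G$ of maximum degree less than $5^{16}$ if linkless embeddability is dropped from its statement.*
2. *For every $n$ there is a graph of maximum degree at most $5$, with vertex sets $S$ and $T$, that has $n$ disjoint $S$–$T$ paths but no three that are pairwise at distance at least $3$.*

The second statement refutes a bounded-degree version of the coarse Menger conjecture, formulated by Hendrey, Norin, Steiner and Turcotte [10, Conjecture 1.4].

Section 3 contains the construction. In Section 4 we deduce Theorems 1.3 and 1.5 from two results that are proved in Sections 5 and 6. Theorem 1.6 is proved in Section 7, and Proposition 1.7 in Section 8.

## 2 Preliminaries

We write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Graphs are simple, and all graphs that we construct or exclude are finite. A graph is *apex* if deleting at most one vertex makes it planar. A *claw* is a copy of $K_{1,3}$.

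### 2.1 Distances and quasi-isometries

We denote distance in $G$ by $d_G$, and the ball of radius $\ell$ around $v$ by $B_G(v,\ell)$. A map $\varphi:V(G)\to V(H)$ is an *$(M,A)$-quasi-isometry* if every vertex of $H$ is within distance $A$ of its image and
$$M^{-1}d_G(u,v)-A\le d_H(\varphi(u),\varphi(v))\le Md_G(u,v)+A\qquad\text{for all }u,v\in V(G).$$
There is then an $(M,3AM)$-quasi-isometry from $H$ to $G$, so the direction of the map is immaterial in our theorems.

We transfer sets from $G$ to $H$ as follows. Let $M,A\in\mathbb N$, and put
$$c:=M+A,\qquad \ell:=M(2c+1+A).$$
For each edge $uv$ of $G$, fix a $\varphi(u)$–$\varphi(v)$ path of length at most $c$. Let $\widehat v$ consist of $\varphi(v)$ and the vertices of the paths fixed for the edges at $v$. For a vertex set or subgraph $U$ of $G$, let $\widehat U:=\bigcup_{v\in U}\widehat v$. The definitions give:

- **(H1)** If $U$ is connected, then so is $\widehat U$.
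- **(H2)** If $d_H(\widehat u,\widehat v)\le1$, then $d_G(u,v)\le\ell$.

### 2.2 Fat minors

A *$K$-fat model* of $J$ in $G$ consists of a non-empty connected *branch set* $U_v$ for each $v\in V(J)$, and a $U_u$–$U_v$ *branch path* $E_{uv}$ for each $uv\in E(J)$. Any two of these objects must be at distance at least $K$, unless they correspond to a vertex and an incident edge. If such a model exists, then $J$ is a *$K$-fat minor* of $G$, and so is every minor of $J$.

The power $G^K$ is obtained by joining all pairs of vertices at distance at most $K$ in $G$.

**Lemma 2.1** ([7]; see [4, Theorem 4.3]). *Every $3$-fat minor of $G^K$ is a $K$-fat minor of $G$. The identity is a $(K,0)$-quasi-isometry from $G$ to $G^K$.*

### 2.3 Internally 4-connected graphs

A graph is *internally $4$-connected* if it is $3$-connected, has at least five vertices, and satisfies the following condition. Whenever its edges are partitioned into two sets so that at most three vertices are incident with both, one of the sets has at most three edges. Examples are $Q_3$ and all $4$-connected graphs.

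By a theorem of Robertson, Seymour and Thomas [14], a graph is linklessly embeddable if and only if it has no minor in the *Petersen family*. This family consists of seven graphs, including $K_6$, $K_{4,4}-e$, $K_{3,3,1}$ and the Petersen graph. By inspection, all seven are internally $4$-connected and none is apex.

The next lemma is standard; we include a proof for completeness.

**Lemma 2.2.** *Every graph of tree-width at least $7$ has an internally $4$-connected minor of tree-width at least $7$.*

*Proof.* Let $J$ be minor-minimal with tree-width at least $7$. Clique-sums preserve tree-width at most $6$, so $J$ is $3$-connected. Suppose that $E(J)$ is partitioned into sets $D_1,D_2$ of at least four edges each, and that the set $Z$ of vertices incident with both has size at most $3$. Each $D_i$ is incident with a vertex outside $Z$, so $|Z|=3$.

A forest with at most three vertices of degree less than $3$ has at most three edges. Hence each $D_i$ contains a cycle. Three disjoint paths from $Z$ to this cycle show that $D_i$ can be reduced to a triangle on $Z$ by deletions and contractions. So each of $D_1,D_2$, together with a triangle on $Z$, forms a proper minor of $J$. Thus $J$ is a clique-sum of two graphs of tree-width at most $6$, a contradiction. ∎

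### 2.4 Menger's theorem for non-adjacent paths

**Theorem 2.3** ([10, Theorem 1.5]; see also [8]). *For every $\Delta$ there is $\gamma(\Delta)$ with the following property. Let $S,T$ be vertex sets in a finite graph of maximum degree at most $\Delta$, and let $t\in\mathbb N$. Then there are $t$ disjoint, pairwise non-adjacent $S$–$T$ paths, or some set of fewer than $\gamma(\Delta)t$ vertices meets all $S$–$T$ paths.*

## 3 Construction of the ribbons

A *ladder* consists of an *upper rail* $a_1\dots a_p$, a *lower rail* $b_1\dots b_p$, and the *rungs* $a_ib_i$, where $p\ge1$. The rails are paths, running from left to right.

A *ribbon of width $m$* is a graph $X$ with a *root* $r(X)$, *left ports* $s_1(X),\dots,s_m(X)$ and *right ports* $t_1(X),\dots,t_m(X)$, built by the following rules. These vertices need not be distinct.

- **Flat ribbons.** A ladder in which $s_1,\dots,s_m,r,t_m,\dots,t_1$ lie on the upper rail in this order, with coincidences allowed, is a ribbon. We call it *flat*.
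- **Widening.** A ribbon of width $m$ becomes a ribbon of width $m+1$ on setting $s_{m+1}:=t_{m+1}:=r$.
- **Twisting.** Let $X,Y$ be disjoint ribbons of width $m$. Add the *joining edges* $t_i(X)s_{m+1-i}(Y)$ for $i\in[m]$, and a new root adjacent to $r(X)$ and $r(Y)$. The resulting ribbon $X\bowtie Y$ has the left ports of $X$ and the right ports of $Y$.

The two edges at the new root of $X\bowtie Y$ are *tree edges*, and their ends are *tree vertices*. The new root is the *parent* of the *siblings* $r(X)$ and $r(Y)$. Note that widening a flat ribbon gives a flat ribbon.

A *frame* is a graph $F$ containing specified disjoint ribbons, such that an edge outside one of these ribbons can meet it only in ports. A *flattening* of $F$ is obtained by replacing each of its ribbons by some flat ribbon with the same ports. We write $F\langle d\rangle$ for the graph obtained by subdividing every edge of $F$, other than the tree edges, into a path of length $d$.

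### 3.1 The graphs $G_n$

Let $X_1$ be the flat ribbon of width $1$ with a single rung. Obtain $X_{n+1}$ by twisting two copies of $X_n$ and then widening. By induction, $X_n$ has width $n$ and contains $n$ disjoint paths from its left ports to its right ports: twisting concatenates such paths, and widening adds the trivial path at the new root.

The frame $F_n$ consists of copies $X^0,\dots,X^n$ of $X_n$, *hubs* $h_1,\dots,h_n$, and *gates* $g_{ij}$ for $i,j\in[n]$. The gate $g_{ij}$ is adjacent to $t_i(X^{j-1})$, $s_i(X^j)$ and $h_j$. The gates $g_{1j},\dots,g_{nj}$ form the $j$-th *column*. Put
$$G_n:=F_n\langle n\rangle.$$

Each tree vertex receives at most one edge as a left port and at most one as a right port. Hence all vertices of $G_n$ other than the hubs have degree at most $5$. The paths through the copies of $X_n$ combine into $n$ disjoint paths $W_1,\dots,W_n$ in $G_n$, which we call *strands*. Each strand runs from a left port of $X^0$ to a right port of $X^n$, contains one gate of each column, and avoids the hubs.

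### 3.2 Narrow ribbons and the NSS graphs

A flat ribbon of width $2$ is *narrow* if its upper rail begins with $s_1s_2$ and ends with $t_2t_1$, and its root is none of these four vertices. A ribbon built from narrow flat ribbons by twisting alone is also called narrow. Let $N_1$ be the flat ribbon with upper rail $s_1s_2rt_2t_1$, and let $N_{k+1}:=N_k\bowtie N_k$.

In each copy of $N_1$ in $N_k$, delete the three middle rungs and contract the lower rail onto $s_1$. Then contract all joining edges. The result is the NSS graph $G_{k,1}$ in the notation of [4], where $s_1,s_2,t_2,t_1$ are called $S_1,S_0,T_0,T_1$. No contracted edge meets a tree vertex. The NSS graph $G_{k,d}$ is obtained by subdividing the non-tree edges of $G_{k,1}$ into paths of length $d$.

We use the following results only for Theorem 1.5.

**Theorem 3.1** ([4, Theorems 1.4, 4.1 and 4.2]).

1. *Given $M,A,k,d$, for all sufficiently large $k'$ and $d'$, every graph $(M,A)$-quasi-isometric to $G_{k',d'}$ contains $G_{k,d}$ as a $2$-fat minor.*
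2. *Given $t$, both $K_7$ and $K_{4,t}$ are minors of $G_{k,2}$ for all sufficiently large $k$.*

### 3.3 Junctions

Let $X,Y$ be flat ribbons of the same width $m$, with roots $x,y$, and let $xx'$ and $yy'$ be the rungs at these roots. The *core* $C$ of $X\bowtie Y$ consists of the part of $X$ from $xx'$ to its right end, the part of $Y$ from its left end to $yy'$, and the joining edges. Both named rungs belong to $C$. We call $x,x',y,y'$ the *corners* of $C$; its other vertices form its *interior*.

```
      o----o----o----y'      lower rail of Y
      |    |    |    |
      s1---s2---s3---y       upper rail of Y
      |    |    |
 x----t3---t2---t1           upper rail of X
 |    |    |    |
 x'---o----o----o            lower rail of X
```
*Figure 1. A core of width 3.*

The *junction* $C^+$ is obtained from $C$ by adding a vertex $z$ and the edges $xy$, $zx$, $zx'$ and $zy'$. It is *narrow* if $X$ and $Y$ are.

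**Lemma 3.2.**

1. *Every $x$–$y$ path in $C$ meets every $x'$–$y'$ path in $C$.*
2. *Every junction is apex and has tree-width at most $6$.*
3. *Every narrow junction is outer-projective-planar.*

*Proof.* Draw the four rails on horizontal lines as in Figure 1. The ports $t_m(X),\dots,t_1(X)$ and $s_1(Y),\dots,s_m(Y)$ appear from left to right, so the joining edges do not cross. This draws $C$ in a disc with $x',x,y',y$ on the boundary in this cyclic order, which proves 1.

The path $x'zy'$ can be drawn outside the disc, so $C^+-x$ is planar. To bound the tree-width of $C$, hold one vertex from each rail. Move these vertices to the right one at a time, so that the two ends of every rung and every joining edge are held together at some point. Each move needs a bag of five vertices, so this sweep gives a path-decomposition of width at most $4$. The graph $C^+-\{x,x'\}$ is a subgraph of $C$ with a pendant vertex added. Hence $C^+$ has tree-width at most $6$, proving 2.

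In the narrow case the drawing is bounded by a Hamilton cycle of $C$. This cycle starts with $x'x$, follows the upper rail of $X$ to $t_2(X)$, and passes through $s_1(Y)$ and along the lower rail of $Y$ to $y'$. It continues with $y'y$, follows the upper rail of $Y$ to $s_2(Y)$, and returns through $t_1(X)$ and along the lower rail of $X$.

Attach a rectangle to the disc bounded by this cycle, along the edges $x'x$ and $y'y$, with free sides $xy$ and $x'zy'$. The cyclic order of the corners makes the result a Möbius band. Draw $zx$ in the rectangle. All vertices of $C^+$ lie on the boundary of the band, and capping it with a disc proves 3. ∎

## 4 Counterexamples to Conjectures 1.1 and 1.2

We now deduce Theorems 1.3 and 1.5 from the following two results.

**Theorem 4.1.** *Let $t,M,A\in\mathbb N$, and let $n$ be sufficiently large. If there is an $(M,A)$-quasi-isometry from $G_n$ to $H$, then $K_t$ is a $2$-fat minor of $H$.*

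**Theorem 4.2.** *Let $J$ be internally $4$-connected, and let $d\ge3$.*

1. *If $F$ is a frame and $J$ is a $15$-fat minor of $F\langle d\rangle$, then $J$ is a minor of a junction or of a flattening of $F$. If all ribbons of $F$ are narrow, then the junction can be taken to be narrow.*
2. *If $J$ is a $15$-fat minor of an NSS graph $G_{k,d}$, then $J$ is outer-projective-planar.*

*Proof of Theorem 1.3.* We first show that every $3$-connected minor of a flattening of $F_n$ is apex and has tree-width at most $5$. The flattening is a clique-sum along the rungs at the roots of its ribbons, so such a minor is a minor of one of the summands. The first and last summands are ladders. Every other summand consists of two ladders, a column of gates, and a hub.

Delete the hub. Draw the two ladders with their upper rails facing each other and their roots on the left. The paths through the gates do not cross, so this graph is planar. The sweep from Lemma 3.2, with one additional bag for each gate, shows that its tree-width is at most $4$. Restoring the hub proves the assertion.

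By Theorem 4.2 and Lemma 3.2, every internally $4$-connected $15$-fat minor of $G_n$, for $n\ge3$, is therefore apex and has tree-width at most $6$. In particular, no member of the Petersen family is a $15$-fat minor of $G_n$. By [14] and Lemma 2.2, all $15$-fat minors of $G_n$ are linklessly embeddable and have tree-width at most $6$.

Choose $n\ge3$ as in Theorem 4.1 for the parameters $t,15M,A$. By Lemma 2.1, the power $G_n^{15}$ has both required properties. ∎

For Theorem 1.5 we need a known fact, which has a short proof.

**Lemma 4.3.** *Neither $Q_3$ nor $K_{2,2,2}$ is outer-projective-planar.*

*Proof.* Let $J$ be one of these graphs, add a vertex $v$ adjacent to all its vertices, and suppose that the result embeds in the projective plane. Since $J$ is not outerplanar, the result is non-planar, and so the embedding is cellular. In both cases Euler's formula gives twelve faces.

For $Q_3$ the face lengths sum to $40$, and every triangle contains $v$. So there are eight triangular faces at $v$ and four quadrilateral faces avoiding $v$. For $K_{2,2,2}$ the lengths sum to $36$, so there are six triangular faces at $v$ and six avoiding $v$.

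In each case, the faces at $v$ determine a Hamilton cycle of $J$, which is the sum modulo $2$ of the boundaries of the other faces. These boundaries are all but two of the facial cycles of the plane graph $J$. Hence the Hamilton cycle is the sum of the remaining two. But such a sum is a $6$-cycle or two $4$-cycles in $Q_3$, and a $4$-cycle or two triangles in $K_{2,2,2}$. ∎

*Proof of Theorem 1.5.* By Theorem 3.1 there are $k$ and $d\ge3$ such that every graph $(15M,A)$-quasi-isometric to $G_{k,d}$ has $2$-fat $K_7$ and $K_{4,t}$ minors. By Theorem 4.2 and Lemma 4.3, neither $Q_3$ nor $K_{2,2,2}$ is a $15$-fat minor of $G_{k,d}$. By Lemma 2.1, the graph $G_{k,d}^{15}$ is as required. ∎

## 5 Clique minors in quasi-isometric images

The images of the strands of $G_n$ may intersect, but only boundedly many meet at any vertex. Theorem 2.3 therefore yields many non-adjacent paths in the image. We connect these in pairs, using a different hub for each pair. Applying Menger's theorem in the image is also the strategy of [2, 7].

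*Proof of Theorem 4.1.* We use the notation of Section 2.1, with $G=G_n$. Put $b:=5^{\ell+1}$ and $\delta:=b(5c+1)$, and let
$$n>\max\Big\{2\ell,\ \binom t2,\ b\,\gamma(\delta^2)\,t\Big\}.$$
For a gate $g$, let $B_g:=B_G(g,\ell)$. Let $V$ be the union of all strands and all sets $B_g$. Since $n>2\ell$, each $B_g$ is at distance greater than $\ell$ from the other sets $B_{g'}$ and from the strands avoiding $g$. Moreover, $V$ is at distance greater than $\ell$ from the hubs. Thus every $v\in V$ satisfies $|B_G(v,\ell)|\le b$ and $|\widehat v|\le5c+1$.

By (H2), the graph $H[\widehat V]$ has maximum degree at most $\delta$. The sets $\widehat{B_g}$ are connected, disjoint, and of size at most $\delta$. Contract each of them in $H[\widehat V]$, obtaining a graph $H'$ of maximum degree at most $\delta^2$.

Let $W_i'$ be the image of $\widehat{W_i}$ in $H'$. By (H2), a contracted vertex lies in only one $W_i'$, and any other vertex lies in at most $b$ of them. Let $S$ and $T$ be the sets of vertices of $H'$ corresponding under $\varphi$ to the first and last vertices of the strands. Each $W_i'$ is connected and meets both $S$ and $T$. So every set meeting all $S$–$T$ paths has size at least $n/b$.

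Theorem 2.3 now gives $t$ disjoint, pairwise non-adjacent $S$–$T$ paths in $H'$. Undoing the contractions, we obtain connected sets $U_1,\dots,U_t\subseteq\widehat V$ that are pairwise at distance at least $2$ in $H$. These are our branch sets.

We claim that for every $p\in[t]$ and every column, there is a gate $g$ of that column with $\widehat{B_g}\subseteq U_p$. Indeed, remove from $V$ the sets $B_g$ of this column. What remains splits into a part $V^-$ to the left of the column and a part $V^+$ to its right. Every $V^-$–$V^+$ path contains a gate of the column, so $d_G(V^-,V^+)>\ell$. By (H2), the sets $\widehat{V^-}$ and $\widehat{V^+}$ are disjoint and non-adjacent. Since $U_p$ meets both, it meets one of the sets $\widehat{B_g}$ of the column, and hence contains it.

For a gate $g$, let $L_g$ be the subdivided edge from $g$ to its hub. Every vertex of $V$ within distance $\ell$ of $L_g$ lies in $B_g$. Hence (H2) gives
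$$d_H\big(\widehat{L_g},\ \widehat V\setminus\widehat{B_g}\big)\ge2.\tag{1}$$

Assign distinct columns to the pairs $\{p,q\}\subseteq[t]$. In the column assigned to $\{p,q\}$, choose gates $g,g'$ with $\widehat{B_g}\subseteq U_p$ and $\widehat{B_{g'}}\subseteq U_q$. By (H1), the set $\widehat{L_g}\cup\widehat{L_{g'}}$ contains a $U_p$–$U_q$ path $E_{pq}$. By (1), this path is at distance at least $2$ from all other branch sets. Paths $L_g$ from different columns are at distance greater than $\ell$, so distinct paths $E_{pq}$ are at distance at least $2$ by (H2). We have found a $2$-fat model of $K_t$. ∎

## 6 Non-fat minors of ribbons

In this section we prove Theorem 4.2. Fatness will be used for one purpose only, namely to keep siblings out of different branch sets.

### 6.1 Coherent models

Let $F$ be a graph containing a specified rooted forest; in a frame, this is the forest of tree edges. Siblings are distinct vertices with a common parent. A *coherent model* of $J$ in $F$ is a family $(U_v)_{v\in V(J)}$ of disjoint, non-empty, connected sets such that

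- there is a $U_u$–$U_v$ edge for every $uv\in E(J)$, and
- no two siblings lie in different sets $U_v$.

We say that the vertices in $U_v$ have *label* $v$, and that all remaining vertices are *blank*.

**Lemma 6.1.** *Let $G$ be obtained from $F$ by subdividing every edge outside the forest into a path of length $d\ge3$. If $J$ has minimum degree at least $3$ and is a $15$-fat minor of $G$, then $J$ has a coherent model in $F$.*

*Proof.* In $G$, siblings are non-adjacent, and their parent is their only common neighbour.

Take a $15$-fat model of $J$, and consider an edge $e=uv$. Traversing $E_e$ from $U_u$, let $y_6$ be the last vertex at distance at most $6$ from $U_u$. Let $y_0\dots y_6$ be a shortest path from $U_u$ to $y_6$, and let $P_e$ be this path followed by the rest of $E_e$.

For $j\in[5]$, call $y_j$ a *peak* if $y_{j-1}$ and $y_{j+1}$ are siblings. A peak $y_j$ is the parent of $y_{j+1}$, so neither $y_{j+1}$ nor $y_{j+2}$ is then a peak. Hence there is $i\in\{2,3,4\}$ such that neither $y_i$ nor $y_{i+1}$ is a peak. Assign $y_1,\dots,y_i$ to $u$, and the later vertices of $P_e$ to $v$.

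Make these choices for all edges, always with respect to the original model, and enlarge the branch sets accordingly. Each $P_e$ lies within distance $6$ of $E_e$. It is therefore at distance at least $3$ from every other $P_f$, and from every original branch set not incident with $e$. So the enlarged sets are disjoint and connected, and have the required adjacencies.

Suppose that siblings $p,q$ have different labels. By the distance bounds, there is an edge $e=uv$ as above such that, after possibly exchanging $p$ and $q$, we have $p\in U_u\cup\{y_1,\dots,y_i\}$, while $q$ lies in $U_v$ or on $P_e$ after $y_i$. As $d_G(p,q)=2$ and $2\le i\le4$, comparing distances from $U_u$ gives $(p,q)=(y_{i-1},y_{i+1})$ or $(p,q)=(y_i,y_{i+2})$. Both contradict the choice of $i$.

Finally, every branch set contains a vertex of $F$, because $J$ has minimum degree at least $3$. Intersecting the branch sets with $V(F)$ gives a coherent model in $F$. ∎

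### 6.2 Removing one twist

Let $F$ be a frame in whose construction a twist occurs. Then some twist $X\bowtie Y$ in that construction is applied to two flat ribbons. Let $r$ be its root and $C$ its core, with corners $x,x',y,y'$. Later steps of the construction use only the root and ports of $X\bowtie Y$. Hence the corners are the only vertices of $C$ that can be incident with edges of $F$ outside $C$.

Define $F'$ as follows. Delete the interior of $C$, all joining edges of this twist, and the edges $rx,ry$. Then add five new vertices $u,w,u',r',w'$, the paths
$$x\,u\,r\,w\,y\qquad\text{and}\qquad x'\,u'\,r'\,w'\,y',$$
and the rungs $uu',rr',ww'$. This replaces $X\bowtie Y$ by a flat ribbon with the same root and ports, which is narrow if $X$ and $Y$ are. So $F'$ is a frame with one twist fewer. Its sibling pairs are those of $F$ other than $\{x,y\}$.

Fix a coherent model of a graph $J$ in $F$, and choose for each edge of $J$ an edge of $F$ representing it. Let $D$ be the set of edges of $J$ represented in $C$, and let $Z$ be the set of labels of the corners. Since $x$ and $y$ are siblings,
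$$|Z|\le3.$$
Call a set of edges of $J$ *trivial* if all their ends lie in $Z$, or if they form a claw with leaf set $Z$. In the second case we speak of its *centre*.

**Lemma 6.2.** *Suppose that $D$ is trivial, and that no branch set is contained in the interior of $C$, except that of the centre of $D$ if there is one. Then $J$ has a coherent model in $F'$ that agrees with the given model on $V(F)\cap V(F')$.*

*Proof.* By the left–right symmetry of the construction, we may assume that $y$ is blank or has the same label as $x$. If $D$ has a centre, then its branch set meets $C$ and avoids the corners, so it lies in the interior of $C$.

We must label the five new vertices; copying the label of a blank vertex will mean leaving the new vertex blank. Give $u$ the label of $x$, and $w$ the label of $y$. The edges $ru$ and $rw$ then take over the roles of $rx$ and $ry$. Coherence is automatic, so it remains to label $u',r',w'$ in such a way that

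- (a) any two corners that were joined by a path in $C$ within a branch set are still joined within that branch set, and
- (b) all edges of $D$ are represented.

*Case 1: no branch set contains an $x$–$y$ path of $C$.*

Give $r'$ and $w'$ the label of $y'$. Label $u'$ by the centre of $D$ if there is one, and otherwise give it the label of $y'$ as well.

The pair $x,y$ does not occur in (a). Neither does the pair $x',y$, since then $x$ would have the same label and the rung $xx'$ would give an $x$–$y$ path. The rungs $xx'$ and $yy'$ are still present.

If $D$ has no centre, then the connected sets $\{x,u\}$, $\{x'\}$ and $\{u',r',w',y'\}$ are pairwise adjacent and carry all labels in $Z$. This gives (a) and (b). If $D$ has a centre, then $x,x',y'$ have distinct labels, which gives (a). The edges from $u'$ to $u,x',r'$ give (b).

*Case 2: some branch set $U_v$ contains an $x$–$y$ path $P$ of $C$.*

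Give $u',r',w'$ the label $v$. Then all corners labelled $v$ are joined within the new branch set of $v$. By Lemma 3.2, no $x'$–$y'$ path in $C$ avoids $P$, so (a) holds.

Every edge from $v$ to another vertex of $Z$ is represented by $xx'$ or $yy'$. Suppose that $D$ contains any other edge. Then $x,x',y'$ have distinct labels, and $D$ either contains the edge between the labels of $x'$ and $y'$ or has a centre. The old branch sets containing $x'$ and $y'$ each contain just one corner, so their intersections with $C$ are connected. In either case we obtain an $x'$–$y'$ path in $C$ avoiding $P$, a contradiction. Thus (b) holds. ∎

**Lemma 6.3.** *If $J$ is internally $4$-connected, then $J$ has a coherent model in $F'$ or is a minor of $C^+$.*

*Proof.* Every vertex of $J$ incident with both $D$ and $D':=E(J)\setminus D$ lies in $Z$. So one of $D,D'$ has at most three edges, and this set is trivial. Indeed, if it is incident with a vertex outside $Z$, then it contains all edges at that vertex and is a claw. The leaves of the claw have further edges, and hence lie in $Z$.

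Suppose that $D$ is trivial. A vertex whose branch set lies in the interior of $C$ is outside $Z$ and has all its edges in $D$, so it is the centre. Thus Lemma 6.2 applies.

Now suppose that $D'$ is trivial. Restrict the labelling to $C$. If exactly one of $x,y$ is blank, give it the label of the other. If $D'$ has a centre, then its old branch set is disjoint from $C$, and we give its label to the vertex $z$ of $C^+$. Otherwise, give $z$ the label of $y'$.

Every vertex of $J$ outside $Z$, other than a centre of $D'$, has its entire branch set in $C$. For a vertex of $Z$, every component of the restricted branch set contains a corner. If there is no centre, then the connected sets $\{x,y\}$, $\{x'\}$ and $\{z,y'\}$ are pairwise adjacent. If there is a centre, then $\{x,y\}$, $\{x'\}$ and $\{y'\}$ have distinct labels and are all adjacent to $z$. In both cases the new branch sets are connected and all edges of $D'$ are represented. Hence $J$ is a minor of $C^+$. ∎

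### 6.3 Completing the proof of Theorem 4.2

*Proof of Theorem 4.2.* For statement 1, Lemma 6.1 gives a coherent model of $J$ in $F$. Apply Lemma 6.3 repeatedly. Either $J$ is a minor of one of the junctions encountered, or all twists are removed and $J$ is a minor of a flattening of $F$. Narrowness is preserved at every step.

For statement 2, Lemma 6.1 gives a coherent model in $G_{k,1}$. Undoing the contractions of Section 3.2 gives a coherent model in $N_k$. By the same argument, $J$ is a minor of a narrow junction or of a ladder. Ladders are outerplanar, so $J$ is outer-projective-planar by Lemma 3.2. ∎

## 7 Replacing crossings by ribbons

To prove Theorem 1.6, we draw $J$ in the plane and replace each crossing by a narrow ribbon. Flattening makes the resulting frame planar, whereas every quasi-isometric image still realises the crossings. For the latter we use the parity argument of [4, Lemma 3.3].

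We need four paths in $N_k$. Here the roots of the copies of $N_1$ count as tree vertices, and we call them *leaves*.

- There are disjoint paths $P_1,P_2$ from the left ports to the right ports whose only tree vertices are leaves.
- There is an $s_1$–$t_1$ path $L$ that avoids $s_2$, $t_2$ and all tree vertices.
- There is an $s_2$–$t_2$ path $R$ all of whose inner vertices are tree vertices.

In $N_1$, take $R=P_1=s_2rt_2$, and let $L=P_2$ follow the lower rail. In $X\bowtie Y$, the joining edges concatenate the paths $P_i$, and $t_1(X)s_2(Y)s_1(Y)$ connects the two paths $L$. The path $R$ runs through the tree from the first leaf to the last.

*Proof of Theorem 1.6.* Let $J$ be non-planar, internally $4$-connected and not outer-projective-planar. Given $M,A$, define $\ell$ as in Section 2.1, and choose $k>\ell$ and $d>3\ell$.

Draw $J$ in the plane with finitely many crossings, each involving two distinct edges. Replace a small disc around each crossing by a copy of $N_{k+1}$, attaching the four arcs to $s_1,s_2,t_2,t_1$ in their cyclic order. Let $F$ be the resulting frame, and let $G:=F\langle d\rangle$.

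A flat ribbon can be drawn in a disc with its ports on the boundary in this order, so every flattening of $F$ is planar. By Theorem 4.2 and Lemma 3.2, $J$ is not a $15$-fat minor of $G$. It remains to show that $J$ is a minor of $H$ whenever there is an $(M,A)$-quasi-isometry from $G$ to $H$.

Call a vertex of $F$ *plain* if it is not a tree vertex. For plain $v$, the sets $\widehat{B_G(v,\ell)}$ are connected and pairwise disjoint, by (H1) and (H2). Contract each of them to a vertex $v^*$, obtaining a minor $H'$ of $H$. For a subgraph $P$ of $F$, let $P\langle d\rangle$ be the corresponding subgraph of $G$, and let $P^*$ be the image of $\widehat{P\langle d\rangle}$ in $H'$. If $P$ is connected, so is $P^*$. For all subgraphs $P,Q$ of $F$ we have:

- (i) If $v$ is plain, then $v^*\in P^*$ if and only if $v\in V(P)$.
- (ii) Suppose that an uncontracted vertex lies in $\widehat p\cap\widehat q$, where $p\in P\langle d\rangle$ and $q\in Q\langle d\rangle$. Then $p,q$ are inner vertices of the same subdivided edge, or some tree vertex of $P$ is within distance $\ell$ of a tree vertex of $Q$ in $G$.

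Statement (i) follows from (H2) and $d>2\ell$. In (ii), the vertex $p$ is at distance greater than $\ell$ from all plain vertices. By (H2), a shortest $p$–$q$ path has length at most $\ell$, so it contains no plain vertex. It can therefore leave or enter a subdivided edge only through a tree vertex, which proves (ii).

Call $P,Q$ *separated* if they are edge-disjoint and all tree vertices of $P$ are at distance greater than $\ell$ in $G$ from those of $Q$. For separated subgraphs, (i) and (ii) give
$$P^*\cap Q^*=\{v^*:v\in V(P)\cap V(Q)\}.\tag{2}$$

A *linkage* for a narrow ribbon is a pair of disjoint paths in $H'$ from $\{s_1^*,s_2^*\}$ to $\{t_1^*,t_2^*\}$. It is *straight* if it joins $s_1^*$ to $t_1^*$, and *crossed* otherwise.

Consider a copy of $N_k$ in $F$. By (2), the sets $L^*$ and $R^*$ are disjoint, so they contain a straight linkage. Call it the *high* linkage.

Next, no vertex lies in all three of $P_1^*,P_2^*,L^*$. Such a vertex would be uncontracted by (i), and would lie in $\widehat p$ for some $p\in L\langle d\rangle$. As $L$ has no tree vertices, (ii) would place $p$ inside a subdivided edge common to $P_1$ and $P_2$. By Menger's theorem, $P_1^*\cup P_2^*\cup L^*$ therefore contains a linkage. Call it the *low* linkage.

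Now let $X\bowtie Y$ be a ribbon of $F$. If the low linkages of $X$ and $Y$ are both crossed, select both. Otherwise, select a straight low linkage in one of $X,Y$ and the high linkage in the other. For each of the two joining edges, and for each edge of $F$ outside the ribbons, say $e=vw$, select a $v^*$–$w^*$ path in $e^*$.

The subgraphs of $F$ underlying these selections are pairwise separated. Indeed, the selected edges have plain ends, and tree vertices in different ribbons are at distance at least $d$. Within $X\bowtie Y$, at least one selection is low, and the leaves of either half are at distance greater than $\ell$ from all tree vertices of the other half. By (2), the selected paths meet only at their prescribed ends.

The two linkages selected in $X\bowtie Y$ are both straight or both crossed, and the joining edges exchange the two positions. Together they thus join $s_1(X)^*$ to $t_2(Y)^*$ and $s_2(X)^*$ to $t_1(Y)^*$, as the original crossing did. So the selected paths form a subdivision of $J$ in $H'$. This proves that $J$ is incompressible.

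Finally, Maharry [11] proved that every $4$-connected graph without a $K_{2,2,2}$ minor is the square of an odd cycle. By Lemma 4.3, no other $4$-connected graph is outer-projective-planar. This gives the second assertion. ∎

## 8 Bounded degree

*Proof of Proposition 1.7.* For statement 1, replace each hub $h_j$ of $F_n$ by a path $h_{1j}\dots h_{nj}$, and join $g_{ij}$ to $h_{ij}$. The resulting frame $F_n'$ has maximum degree at most $5$.

The proof of Theorem 4.1 applies to $F_n'\langle n\rangle$ if we regard all the $h_{ij}$ as hubs and include the whole subdivided hub path of a column in each $L_g$ of that column. In a flattening of $F_n'$, every inner summand consists of two ladders, a hub path, and a column of gates. Sweeping the four rails and the hub path together, with one additional bag for each gate, shows that it has tree-width at most $5$. By Theorem 4.2 and Lemmas 2.2 and 3.2, all $15$-fat minors of $F_n'\langle n\rangle$ have tree-width at most $6$. For large $n$, its $15$-th power is as required.

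For statement 2, take $X_n$, with its left ports as $S$ and its right ports as $T$. We saw in Section 3.1 that there are $n$ disjoint $S$–$T$ paths. Three such paths pairwise at distance at least $3$ would form a coherent model of the edgeless graph on three vertices.

Apply Lemma 6.2 repeatedly to this model. Its hypotheses hold at each step, because $D=\emptyset$ and every branch set contains a port of the whole ribbon, which is not in the interior of the core. We end with three disjoint connected sets in a flat ribbon, each containing a left and a right port. Each must meet the rung at the root, which has only two vertices. ∎

## 9 Further problems

Our results leave open whether $K_5$ and $K_{3,t}$, $t\ge3$, are compressible. They also leave open whether the forced cliques in Theorem 1.5 can be made arbitrarily large.

**Question 9.1.** Does Conjecture 1.2 hold for $K_{2,2,2}$ or for $Q_3$?

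The non-planarity assumption in Theorem 1.6 is used only to rule out flattenings. By Theorems 1.3 and 1.5, it is not needed for $Q_3$, for $K_{2,2,2}$, or for graphs of tree-width at least $7$.

**Question 9.2.** Is every compressible, internally $4$-connected graph outer-projective-planar?
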